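\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}\numberwithin{theorem}{section}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{ex}[theorem]{Example}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sch}{\mathfrak{S}}
\newcommand{\inv}{\operatorname{inv}}

\title{Schubert calculus for complex reflection groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In this paper, we construct an equivariant Schubert calculus for the complex reflection group $G(e,1,n)$. We define a subadditive length function which counts inversions, and show that it determines a basis of the equivariant coinvariant ring with the {\it vanishing property}. The dual basis consists of {\it Demazure operators which satisfy the braid relations}. From these we obtain double Schubert polynomials, a localization formula, Poincar\'e duality, a Chevalley formula, and a hook formula. We then prove that every irreducible complex reflection group, with the possible exception of $G_{16}$, $G_{32}$, $G_{33}$, $G_{34}$, has a triangular basis whose diagonal entries are products of roots. As an application, we show that for $e,n\geq 3$ the grading of the factorial Hall--Littlewood $Q$-functions cannot be lifted to a Schubert basis of $G(e,1,n)$.
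\end{abstract}

\maketitle

\section{Introduction}

Let $W\subset GL(V)$ be a finite complex reflection group, $S=\C[V]$, and $H_W=S\otimes_{S^W}S$ the {\it equivariant coinvariant ring}. An element $h\in H_W$ has a value $h(w)\in S$ at each $w\in W$. When $W$ is a Weyl group, $H_W$ is the torus-equivariant cohomology ring of the flag manifold, and the Schubert classes $\sigma_w$ form an $S$-basis of it. They have the {\it vanishing property}
\begin{equation}\label{eqn:Vanishing}
\sigma_w(w)\neq 0,\qquad \sigma_w(v)=0\quad\text{if } v\neq w \text{ and } \deg\sigma_v\leq\deg\sigma_w ,
\end{equation}
and they are computed by divided difference operators which satisfy the braid relations (Bernstein--Gelfand--Gelfand \cite{BGG}, Demazure \cite{Dem}, Kostant--Kumar \cite{KK}). For arbitrary $W$, we shall call a homogeneous $S$-basis $\{\sigma_w\}_{w\in W}$ satisfying (\ref{eqn:Vanishing}) a {\it Schubert basis}.

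In \cite{Tot}, Totaro proposed to look for a Schubert calculus for $G(e,1,n)=\Z/e\Z\wr S_n$. He treated the analogue of the Lagrangian Grassmannian, where the Hall--Littlewood $Q$-functions at a root of unity give a basis. With the equivariant theory in view, Nakagawa--Naruse \cite{NN} introduced factorial versions of these functions, and proved a vanishing property and a hook formula for them. For the full ``flag manifold'', several pieces are known. Bremke--Malle \cite{BM1,BM2} defined length functions on $G(e,1,n)$ and $G(e,e,n)$. Rampetas--Shoji \cite{RS} studied the Demazure operators of the generating reflections of $G(e,1,n)$, whose products depend on the chosen reduced expressions. Ortiz \cite{Ort} gave a GKM description and an additive basis for $G(e,1,n)$, and McDaniel \cite{McD} gave a GKM description for every $W$. As far as we know, no Schubert basis has been found for a non-real irreducible group of rank at least two.

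In this paper, we construct one for $G(e,1,n)$. The key step is to replace the simple transpositions by elements which are not reflections. Let $S=\C[b_1,\ldots,b_n]$ and $\zeta=\exp(2\pi\sqrt{-1}/e)$.

\begin{defn}[Definition \ref{def:Length}, the case $m=1$]
Write $w\in G(e,1,n)$ in the form
\[
w(b_i)=\zeta^{\,r_{\pi(i)}-k_i}\,b_{\pi(i)},\qquad k_i=\#\{j>i\mid \pi(j)<\pi(i)\},
\]
where $\pi\in S_n$ and $0\leq r_p<e$. We set $\ell(w):=e\sum_i k_i+\sum_p r_p$.
\end{defn}

\noindent
Without the shift by $k_i$, this would be the flag inversion number (Foata--Han \cite{FH}, Adin--Brenti--Roichman \cite{ABR}). The shift ensures that $w$ and $sw$ never have the same length when $s$ is a reflection. Our main result is the following.

\begin{theorem}[Theorems \ref{thm:Length}, \ref{thm:Operators}, \ref{thm:Polynomials}]
Let $W=G(e,1,n)$ with $e\geq2$.
\begin{enumerate}
\item The function $\ell$ is subadditive, and $\ell(w)$ is the number of reflections $s$ with $\ell(sw)<\ell(w)$.
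\item $H_W$ has a Schubert basis with $\deg\sigma_w=\ell(w)$. It is unique up to scalars, and $\sigma_w(w)$ is a product of roots.
\item The dual basis consists of the normalized monomials in explicit operators $C_1,\ldots,C_n$ of degree $-1$ and $D_1,\ldots,D_{n-1}$ of degree $-e$. The $D_i$ satisfy the nil-Coxeter relations of type $A$, and
\[
C_iC_j=C_jC_i,\qquad C_i^e=0,\qquad D_iC_j=\zeta^{\delta_{ij}}C_{s_i(j)}D_i .
\]
\item The classes $\sigma_w$ are represented by polynomials $\Sch_w(y;b)$, independent of $n$, which are obtained from one product by applying these operators.
\end{enumerate}
\end{theorem}

\noindent
We also obtain a localization formula, a hook formula, Poincar\'e duality, and an explicit Chevalley formula (Theorem \ref{thm:Demazure} and Propositions \ref{prop:Hook}, \ref{prop:Duality}, \ref{prop:Chevalley}). For $e=1$ the construction gives the Schubert calculus of type $A$. For even $e$ there is a second length function, which gives that of type $C$ when $e=2$. The structure constants are in general complex numbers times polynomials, and we claim no positivity.

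For other groups we prove a weaker statement, the algebraic form of a Bruhat decomposition. Let $d_1,\ldots,d_n$ be the degrees of $W$, and $\alpha_s$ the root of a reflection $s$.

\begin{theorem}[Theorem \ref{thm:CellOrdering}]
Let $W$ be an irreducible complex reflection group other than $G_{16}$, $G_{32}$, $G_{33}$, $G_{34}$. Then $W$ has a total order such that
\[
\sum_{w\in W}q^{\#\{s\,\mid\, sw<w\}}=\prod_{i=1}^n\frac{1-q^{d_i}}{1-q},
\]
and $H_W$ has a homogeneous $S$-basis with $\sigma_w(v)=0$ for $v<w$ and $\sigma_w(w)=\prod_{sw<w}\alpha_s$.
\end{theorem}

\noindent
We have not been able to decide the four remaining cases.

One would expect a Schubert basis of $G(e,1,n)$ to be compatible with Totaro's Grassmannian. Ours is not, and Theorem \ref{thm:Obstruction} shows that for $e,n\geq3$ none is.

\subsection{Organization of the paper}
Section \ref{sec:Notation} fixes notation and gives a counting criterion for triangular bases. In Section \ref{sec:Schubert}, we list three axioms for a length function and deduce Schubert calculus from them. Section \ref{sec:Ge1n} verifies the axioms for $G(e,1,n)$ and makes the resulting formulas explicit. Section \ref{sec:Other} treats the other groups, and Section \ref{sec:HL} the factorial Hall--Littlewood functions.

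\section{Notation, conventions, and preliminary results}\label{sec:Notation}

\subsection{The equivariant coinvariant ring}
A {\it reflection} is an element $s\neq1$ of $W$ which fixes a hyperplane pointwise, and $\alpha_s\in S$ is a linear form defining that hyperplane. The letter $s$ without a subscript always denotes a reflection, and $N$ is the number of reflections. We put
\[
[k]_q:=1+q+\cdots+q^{k-1},\qquad P_W(q):=\prod_{i=1}^n[d_i]_q .
\]
We use the following standard facts (see Lehrer--Taylor \cite{LT}). The ring $S$ is free over $S^W$, and $P_W$ is the generating function of the degrees of a homogeneous basis. The polynomial $P_W$ has degree $N$, and $P_W(1)=|W|$. The product $J=\prod_s\alpha_s$ is a semi-invariant, and it divides every semi-invariant with the same character. The stabilizer of a vector is generated by reflections.

We regard $H_W$ as an $S$-algebra through the first factor. It is free of rank $|W|$, with Hilbert series $P_W(q)/(1-q)^n$. Set $(f\otimes g)(w):=f\cdot w(g)$. By Galois theory, an element of $H_W$ is determined by its values.

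Let $C$ be the pointwise stabilizer of a reflecting hyperplane $\alpha=0$. It is cyclic, it acts on $\alpha$ by a faithful character $\eta$, and $S=S^C[\alpha]$. Hence for $h\in H_W$ and $w\in W$, there is $F(X)\in S[X]$ such that
\begin{equation}\label{eqn:Line}
h(cw)=F(\eta(c)\alpha)\qquad(c\in C).
\end{equation}
If $F$ vanishes at $j$ of the points $\eta(c)\alpha$ with $c\neq1$, then $\alpha^j$ divides $F(\alpha)$. Distinct hyperplanes have coprime equations, so we obtain the following.

\begin{lem}\label{lem:Divisibility}
Let $\mathcal{D}$ be a set of reflections. If $h(sw)=0$ for all $s\in\mathcal{D}$, then $\prod_{s\in\mathcal{D}}\alpha_s$ divides $h(w)$.
\end{lem}

\subsection{Cell orderings and triangular bases}
Given a total order on $W$, let $\inv(w)$ be the number of reflections $s$ with $sw<w$. Let $\nu_w$ be a non-zero scalar multiple of $\prod_{sw<w}\alpha_s$. We call the order a {\it cell ordering} if $\sum_wq^{\inv(w)}=P_W(q)$. The next argument follows Guillemin--Zara \cite{GZ}.

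\begin{prop}[Counting criterion]\label{prop:Criterion}
A total order is a cell ordering if and only if, for every $w$, there is a homogeneous $\sigma_w\in H_W$ with $\sigma_w(w)=\nu_w$ and $\sigma_w(v)=0$ for $v<w$. Any such family is an $S$-basis of $H_W$.
\end{prop}

\begin{proof}
Let $H_{\geq w}$ (resp.\ $H_{>w}$) consist of the elements which vanish at all $v<w$ (resp.\ $v\leq w$). By Lemma \ref{lem:Divisibility}, evaluation at $w$ embeds $H_{\geq w}/H_{>w}$ into $\nu_wS$. Therefore, coefficientwise,
\[
\frac{P_W(q)}{(1-q)^n}\leq\frac{\sum_wq^{\inv(w)}}{(1-q)^n},
\]
with equality if and only if all these embeddings are surjective. In that case, lifts of the generators $\nu_w$ form a basis.
\end{proof}

\noindent
We call such a basis {\it triangular}.

\section{Length functions and Schubert bases}\label{sec:Schubert}

\subsection{The vanishing property}

\begin{defn}[Gradings and length functions]
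A map $\ell:W\to\Z_{\geq0}$ is a {\it grading} if it satisfies {\rm(L1)} and {\rm(L2)} below. It is a {\it length function} if it also satisfies {\rm(L3)}.
\begin{enumerate}
\item[(L1)] $\ell(sw)\neq\ell(w)$ for all $s$ and $w$, and $\ell(w)=\#\{s\mid\ell(sw)<\ell(w)\}$.
\item[(L2)] $\sum_wq^{\ell(w)}=P_W(q)$.
\item[(L3)] $\ell(vw)\leq\ell(v)+\ell(w)$ for all $v,w$.
\end{enumerate}
\end{defn}

Every total order refining a grading is a cell ordering, and $\nu_w$ does not depend on the refinement. The {\it Bruhat order} $\preceq$ is generated by the relations $sw\prec w$ for $\ell(sw)<\ell(w)$. We write $w\lessdot v$ if $v=sw$ for some $s$ and $\ell(v)=\ell(w)+1$. The next result is the analogue of the existence of canonical classes for index increasing Morse functions (Goldin--Tolman \cite{GT}).

\begin{theorem}[Vanishing property]\label{thm:Vanishing}
Let $\ell$ be a grading. For each $w$, there is a unique $\sigma_w\in H_W$ of degree $\ell(w)$ such that $\sigma_w(w)=\nu_w$ and $\sigma_w(v)=0$ whenever $v\neq w$ and $\ell(v)\leq\ell(w)$. These classes form a Schubert basis, and $\sigma_w(v)=0$ unless $v\succeq w$. Conversely, the degrees of any Schubert basis form a grading.
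\end{theorem}

\begin{proof}
For existence, apply Proposition \ref{prop:Criterion} to a refinement of $\ell$ in which $w$ is the last element of its length. The resulting classes are triangular for every refinement, so they form a basis.

Suppose that $h$ has degree $k$ and $\ell(v)>k$. If $h(sv)=0$ for all $sv\prec v$, then $h(v)=0$, since $\nu_v$ divides it. Induction on $\ell(v)$ now gives both the uniqueness and the assertion on the support.

Conversely, let $\ell(w)=\deg\sigma_w$ for a Schubert basis. Then (L2) holds. For any total order refining $\ell$, Lemma \ref{lem:Divisibility} gives $\inv(w)\leq\ell(w)$. Both sides have sum $N|W|/2$, so $\inv=\ell$. If $\ell(sw)=\ell(w)$, then $\inv(w)$ would change when $w$ is moved from first to last among the elements of its length. Thus (L1) holds.
\end{proof}

\subsection{Demazure operators}
Let $\mathcal{E}=\operatorname{End}_{S^W}(S)$. The pairing $\langle A,f\otimes g\rangle=fA(g)$ identifies $\mathcal{E}$ with the $S$-dual of $H_W$. The algebra $\mathcal{E}$ acts on $H_W$ through the second factor, and $\langle B,Ah\rangle=\langle BA,h\rangle$. We have $W\subset\mathcal{E}$ and $\langle w,h\rangle=h(w)$.

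Let $\{\partial_w\}$ be the basis dual to $\{\sigma_w\}$. Then $\partial_w$ has degree $-\ell(w)$, and
\begin{equation}\label{eqn:Expansion}
w=\sum_{v\preceq w}\sigma_v(w)\,\partial_v .
\end{equation}
Inverting this over the fraction field $K$ of $S$, we get
\begin{equation}\label{eqn:Leading}
\partial_w\in\nu_w^{-1}w+\sum_{\ell(v)<\ell(w)}Kv .
\end{equation}

\begin{theorem}[Nil-Coxeter algebra and localization formula]\label{thm:Demazure}
Let $\ell$ be a length function.
\begin{enumerate}
\item If $\ell(xv)<\ell(x)+\ell(v)$, then $\partial_x\partial_v=0$. Otherwise
\[
\partial_x\partial_v=\gamma(x,v)\,\partial_{xv},\qquad\gamma(x,v):=\frac{\nu_{xv}}{\nu_x\,x(\nu_v)}\in\C^\times .
\]
In particular, the $\C$-span $\mathcal{N}$ of the $\partial_w$ is closed under multiplication.
\item $\partial_v\sigma_w=\gamma(wv^{-1},v)\,\sigma_{wv^{-1}}$ if $\ell(wv^{-1})=\ell(w)-\ell(v)$, and $\partial_v\sigma_w=0$ otherwise.
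\item If $w=g_1\cdots g_k$ in $W$, then in the tensor product algebra $S\otimes_\C\mathcal{N}$,
\[
\sum_v\sigma_v(w)\otimes\partial_v=\prod_{j=1}^k\Bigl(\sum_v(g_1\cdots g_{j-1})\bigl(\sigma_v(g_j)\bigr)\otimes\partial_v\Bigr).
\]
\end{enumerate}
\end{theorem}

\begin{proof}
Put $L=\ell(x)+\ell(v)$, and write $\partial_x\partial_v=\sum_wc_w\partial_w$. The coefficient $c_w\in S$ is homogeneous of degree $\ell(w)-L$, so it vanishes for $\ell(w)<L$.

On the other hand, by (\ref{eqn:Leading}) and (L3), $\partial_x\partial_v$ is the sum of $(\nu_xx(\nu_v))^{-1}xv$ and a $K$-combination of group elements of length $<L$. An element $w$ of maximal length with $c_w\neq0$ occurs in this expansion, with coefficient $c_w/\nu_w$. Hence $\ell(w)=L$ and $w=xv$. This proves (1), and (2) is its transpose.

For (3), apply (\ref{eqn:Expansion}) twice:
\[
xg=\sum_vx(\sigma_v(g))\,x\partial_v=\sum_{v',v}\sigma_{v'}(x)\,x(\sigma_v(g))\,\partial_{v'}\partial_v .
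\]
The formula follows by induction on $k$.
\end{proof}

\noindent
For Weyl groups, (3) is the formula of Andersen--Jantzen--Soergel \cite{AJS} and Billey \cite{Bil}.

\subsection{Chevalley formula and hook formula}
Let $\ell$ be a length function. By (L2) and (L3), the unique element of length $0$ is idempotent, so it is $1$. We take $\nu_1=1$. For $w\lessdot v=sw$, put
\[
\kappa(w,v):=\sigma_w(v)/\nu_v .
\]
By Lemma \ref{lem:Divisibility} and a comparison of degrees, this is a scalar multiple of $1/\alpha_s$.

Let $f$ be a linear form. The class $(1\otimes f-w(f)\otimes1)\sigma_w$ has degree $\ell(w)+1$, and vanishes at all elements of length $\leq\ell(w)$. Theorem \ref{thm:Vanishing} therefore gives
\begin{equation}\label{eqn:Chevalley}
(1\otimes f)\,\sigma_w=w(f)\,\sigma_w+\sum_{w\lessdot v}\bigl(v(f)-w(f)\bigr)\kappa(w,v)\,\sigma_v .
\end{equation}
Evaluate this at $x\in W$, solve for $\sigma_w(x)$, and iterate, starting from $\sigma_1=1$. This is the recursion of Molev--Sagan \cite{MS} (see also \cite[Proposition 3.10]{NN}), and it yields the following.

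\begin{prop}[Hook formula]\label{prop:Hook}
If $f$ has trivial stabilizer in $W$, then for $x\in W$ of length $k$,
\[
\sum_{1=w_0\lessdot w_1\lessdot\cdots\lessdot w_k=x}\ \prod_{j=1}^k\frac{\bigl(w_j(f)-w_{j-1}(f)\bigr)\kappa(w_{j-1},w_j)}{x(f)-w_{j-1}(f)}=\frac1{\nu_x}.
\]
\end{prop}

\section{Schubert calculus for $G(e,1,n)$}\label{sec:Ge1n}

\subsection{Definition of the length function}
The group $W=G(e,1,n)$ consists of the automorphisms $b_i\mapsto\varepsilon_ib_{\pi(i)}$ of $S=\C[b_1,\ldots,b_n]$, where $\pi\in S_n$ and $\varepsilon_i^e=1$. Its degrees are $e,2e,\ldots,ne$. The map $\psi(w):=\prod_i\varepsilon_i$ is a homomorphism. The reflections are the diagonal ones, $b_p\mapsto\varepsilon b_p$ with $\varepsilon\neq1$, and the {\it swaps} $b_p\mapsto\varepsilon b_q$, $b_q\mapsto\varepsilon^{-1}b_p$. Here and below, variables which are not mentioned are fixed.

Write $e=md$ with $m\in\{1,2\}$, and let $\zeta=\exp(2\pi\sqrt{-1}/d)$. We define
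\[
t_p:\ b_p\mapsto\zeta b_p,\qquad\quad u_i:\ b_i\mapsto\zeta^{-1}b_{i+1},\quad b_{i+1}\mapsto b_i\qquad(1\leq i<n).
\]
If $m=2$, we also define $u_0:b_1\mapsto\exp(\pi\sqrt{-1}/d)\,b_1$.

The action on $b_1^d,\ldots,b_n^d$ maps $W$ onto the Coxeter group $\overline{W}=G(m,1,n)$, with kernel $T=\langle t_1,\ldots,t_n\rangle$. The $u_i$ map to the simple reflections $s_i$. We denote the Coxeter length of $\overline{W}$ by $\ell_0$.

The $u_i$ satisfy the braid relations. Indeed, for $i\geq1$, both $u_iu_{i+1}u_i$ and $u_{i+1}u_iu_{i+1}$ send $(b_i,b_{i+1},b_{i+2})$ to $(\zeta^{-2}b_{i+2},\zeta^{-1}b_{i+1},b_i)$. Also, $u_0$ commutes with the diagonal element $u_1u_0u_1$. So each $\pi\in\overline{W}$ has a well-defined lift $u_\pi$, obtained from any reduced word.

\begin{defn}\label{def:Length}
Write $w\in W$ uniquely as $w=t^ru_\pi$, where $t^r=t_1^{r_1}\cdots t_n^{r_n}$ with $0\leq r_p<d$, and $\pi\in\overline{W}$. We set
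\[
\ell(w):=|r|+d\,\ell_0(\pi),\qquad|r|:=r_1+\cdots+r_n .
\]
\end{defn}

\begin{theorem}\label{thm:Length}
The map $\ell$ is a length function on $G(e,1,n)$.
\end{theorem}

\begin{proof}
(L2) The generating function is $[d]_q^n\prod_{i=1}^n[mi]_{q^d}=\prod_{i=1}^n[ei]_q$.

(L3) Give $t_p$ the weight $1$ and $u_i$ the weight $d$. Every $w$ is a product of these elements of total weight $\ell(w)$. So it suffices to show that left multiplication by each of them raises $\ell$ by at most its weight. This is clear for $t_p$.

Conjugation by $u_i$ permutes the $t_p$, so $u_it^ru_\pi=t^{r'}u_iu_\pi$ with $|r'|=|r|$. If $s_i\pi>\pi$, the length rises by $d$. Otherwise $u_iu_\pi=u_i^2u_{s_i\pi}$, and $u_i^2\in T$ moves at most two variables. The length then rises by at most
\begin{equation}\label{eqn:Descent}
2(d-1)-d=d-2 .
\end{equation}

(L1) The reflections in $T$ are the non-trivial powers of the $t_p$. Each of them changes $\ell(w)$, and exactly $|r|$ of them lower it. The other reflections of $W$ map $d$-to-one onto the reflections of $\overline{W}$, and $\ell_0(\pi)$ reflections of $\overline{W}$ lower $\pi$. Hence it is enough to prove the following: if $s\notin T$ has image $\bar s$ and $\bar s\pi<\pi$, then $\ell(sw)<\ell(w)$. The case $\bar s\pi>\pi$ follows by applying this to $s^{-1}$ and $sw$.

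By the strong exchange property, $\pi=a\,s_i\,a'$, where the lengths add and $\bar s=as_ia^{-1}$. Put $g=u_au_iu_a^{-1}$, which is a lift of $\bar s$. Then $w=t^rg\,u_au_{a'}$, and
\begin{equation}\label{eqn:Exchange}
sw=t^{r'}u_au_{a'},\qquad t^{r'}:=s\,t^rg\in T .
\end{equation}
We claim that $|r'|\leq|r|+d-1$.

If $i=0$, then $s$ and $g$ move only one variable, the same for both. So $r'$ differs from $r$ in at most one entry, and the claim holds.

If $i\geq1$, then $s$ and $g$ move only two variables $b_p,b_q$, so $r'$ agrees with $r$ elsewhere. Since $\psi(s)=1$ and $\psi(g)=\zeta^{-1}$, we have $|r'|-|r|\equiv-1\pmod d$. But $|r'|-|r|\leq2d-2$, and the claim follows.

Finally, (L3) and (\ref{eqn:Exchange}) give $\ell(sw)\leq|r'|+d(\ell_0(\pi)-1)\leq\ell(w)-1$.
\end{proof}

Thus all results of Section \ref{sec:Schubert} apply to $G(e,1,n)$. When $d=1$, $\ell$ is the Coxeter length of type $A$ or $C$, and by uniqueness the $\sigma_w$ are the usual Schubert classes.

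\subsection{Demazure operators for $G(e,1,n)$}
For the rest of Section \ref{sec:Ge1n}, we take $m=1$ and $d=e\geq2$. Let $k_i=k_i(\pi):=\#\{j>i\mid\pi(j)<\pi(i)\}$. If $\pi(i)<\pi(i+1)$, then passing to $\pi s_i$ replaces $(k_i,k_{i+1})$ by $(k_{i+1}+1,k_i)$. By induction, $u_\pi(b_i)=\zeta^{-k_i}b_{\pi(i)}$, so that
\[
w(b_i)=\zeta^{\,r_{\pi(i)}-k_i}b_{\pi(i)}\qquad(w=t^ru_\pi),
\]
as in the Introduction. We set
\[
(X|Y)^a:=\prod_{k=0}^{a-1}(X-\zeta^kY),\qquad n_a:=(\zeta^a|1)^a,\qquad\Delta_\pi:=\prod_{\substack{i<j\\ \pi(i)>\pi(j)}}\bigl(b_{\pi(i)}^e-b_{\pi(j)}^e\bigr).
\]
The proof of (L1) shows that we may normalize the Schubert classes by
\begin{equation}\label{eqn:Normalization}
\nu_w:=\Delta_\pi\prod_{p=1}^nn_{r_p}b_p^{r_p}.
\end{equation}
We write $H_W$ as a quotient of $\C[b_1,\ldots,b_n,y_1,\ldots,y_n]$, with $y_i=1\otimes b_i$. Evaluation at $w$ is then the substitution $y_i\mapsto w(b_i)$. Operators in $\mathcal{E}$ are written in the variables $b$, and they act on $H_W$ by the same formulas in the variables $y$.

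Put $C_i:=\partial_{t_i}$, $D_i:=\partial_{u_i}$, and $C_i^{(a)}:=C_i^a/([1]_\zeta\cdots[a]_\zeta)$ for $0\leq a<e$. We may compute the first two from (\ref{eqn:Expansion}). The elements of length $<e$ all lie in $T$. If $|r|<e$, the product $\prod_p(y_p|b_p)^{r_p}$ vanishes at $t^{r'}$ unless $r'_p\geq r_p$ for all $p$. Hence
\begin{equation}\label{eqn:Small}
\sigma_{t^r}=\prod_p(y_p|b_p)^{r_p}\qquad(|r|<e).
\end{equation}

\begin{theorem}[Demazure operators]\label{thm:Operators}
We have
\[
C_i=\frac{t_i-1}{(\zeta-1)b_i},
\]
\[
D_i=\frac1{b_{i+1}^e-b_i^e}\Bigl(u_i-\sum_{a+c<e}(\zeta^{-1}b_{i+1}|b_i)^a\,(b_i|b_{i+1})^c\,C_i^{(a)}C_{i+1}^{(c)}\Bigr).
\]
The algebra $\mathcal{N}$ is generated by these operators, with defining relations
\begin{gather*}
C_iC_j=C_jC_i,\qquad C_i^e=0,\qquad D_iC_j=\zeta^{\delta_{ij}}C_{s_i(j)}D_i,\\
D_i^2=0,\qquad D_iD_{i+1}D_i=D_{i+1}D_iD_{i+1},\qquad D_iD_j=D_jD_i\quad(|i-j|>1).
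\end{gather*}
For $w=t^ru_\pi$ and any reduced word $\pi=s_{i_1}\cdots s_{i_l}$, we have
\[
\partial_w=C_1^{(r_1)}\cdots C_n^{(r_n)}D_{i_1}\cdots D_{i_l},
\]
and
\begin{equation}\label{eqn:Recursion}
C_i\sigma_w=\zeta^{k_i}[r_{\pi(i)}]_\zeta\,\sigma_{wt_i^{-1}},\qquad
D_i\sigma_w=\begin{cases}\sigma_{wu_i^{-1}}&\text{if }\pi(i)>\pi(i+1),\\0&\text{otherwise.}\end{cases}
\end{equation}
\end{theorem}

\begin{proof}
We have $wt_i=t_{\pi(i)}w$ and $n_{a+1}/n_a=\zeta^a(\zeta-1)[a+1]_\zeta$. So Theorem \ref{thm:Demazure} and (\ref{eqn:Normalization}) give
\[
\partial_wC_i=\zeta^{k_i}[r_{\pi(i)}+1]_\zeta\,\partial_{wt_i}.
\]
This includes the case $r_{\pi(i)}=e-1$, where both sides are $0$.

If $\pi(i)<\pi(i+1)$, then $wu_i=t^ru_{\pi s_i}$ and $\Delta_{\pi s_i}=\Delta_\pi\cdot w(b_{i+1}^e-b_i^e)$. Hence $\partial_wD_i=\partial_{wu_i}$. Otherwise $wu_i=t^ru_{\pi s_i}u_i^2$ has length at most $\ell(w)+e-2$, as in (\ref{eqn:Descent}), and $\partial_wD_i=0$.

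These two rules give the formula for $\partial_w$ and the relations, and (\ref{eqn:Recursion}) is their transpose. The relations reduce any monomial to a multiple of one of the $|W|$ monomials $\partial_w$, so they are defining relations. The formulas for $C_i$ and $D_i$ are (\ref{eqn:Expansion}) for $w=t_i$ and $w=u_i$, combined with (\ref{eqn:Small}).
\end{proof}

\noindent
Thus $C_i$ is the Jackson derivative, and $D_i$ measures the error of Newton interpolation on a triangular grid. The formulas also give the expansions of $t_i$ and $u_i$, so Theorem \ref{thm:Demazure} (3) computes every value $\sigma_v(w)$ from a word for $w$.

\subsection{Double Schubert polynomials}
Let $W_n=G(e,1,n)$, embedded in $W_{n+1}$ by fixing $b_{n+1}$. The length $\ell(w)$, the product $\nu_w$, and the operators $C_i$, $D_i$ are compatible with these embeddings. The longest element $w_0$ of $W_n$ has $\pi(i)=n+1-i$ and $r_p=e-1$ for all $i,p$.

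\begin{theorem}[Double Schubert polynomials]\label{thm:Polynomials}
For $w\in W_n$, there is a unique polynomial $\Sch_w(y;b)$ which represents $\sigma_w$ in $H_{W_{n'}}$ for all $n'\geq n$. It involves only $y_1,\ldots,y_n$ and $b_1,\ldots,b_n$. These polynomials are determined by the recursion {\rm(\ref{eqn:Recursion})} and
\begin{equation}\label{eqn:Top}
\Sch_{w_0}=\prod_{i+j\leq n}(y_i^e-b_j^e)\ \prod_{i=1}^n(\zeta^{n-i}y_i\,|\,b_{n+1-i})^{e-1}.
\end{equation}
\end{theorem}

\begin{proof}
A polynomial which vanishes on all $W_{n'}$ is zero, because we may send the $y_i$ to variables $b_j$ which do not occur in it. This proves uniqueness.

The product (\ref{eqn:Top}) has degree $\ell(w_0)$, and its value at $w_0$ is $\nu_{w_0}$. Suppose that it does not vanish at $v=t^ru_\pi\in W_{n'}$. Then $\pi(i)>n-i$ for all $i\leq n$. Consequently, for each $i\leq n$, the values $1,\ldots,n-i$ occur to the right of position $i$, and $n+1-i$ does not occur to its left.

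If $\pi(i)>n+1-i$, it follows that $k_i\geq n+1-i$. If $\pi(i)=n+1-i$, then $k_i=n-i$, and the second product in (\ref{eqn:Top}) forces $r_{\pi(i)}=e-1$. In both cases,
\[
ek_i+r_{\pi(i)}\geq e(n+1-i)-1,
\]
with equality only in the second case. Summing over $i$, we get $\ell(v)\geq\ell(w_0)$, with equality only for $v=w_0$. So (\ref{eqn:Top}) represents $\sigma_{w_0}$ in every $H_{W_{n'}}$.

Every $w\in W_n$ is reached from $w_0$ by steps of (\ref{eqn:Recursion}) with non-zero coefficients. This gives the other polynomials.
\end{proof}

\begin{ex}
By the vanishing property, $\Sch_{u_\pi}$ is the double Schubert polynomial of Lascoux--Sch\"utzenberger \cite{LS} in the variables $y_i^e$, $b_i^e$. For $e=3$, we have
\[
\Sch_{t_1^2t_2}=(y_1-b_1)(y_1-\zeta b_1)(y_2-b_2)+\zeta\,(y_1^3-b_1^3).
\]
The second term is what makes this polynomial vanish at $u_1$.
\end{ex}

\begin{rem}
The operators $C_i$, $D_i$ preserve polynomials over $R=\Z[\zeta,1/e]$, in which $[1]_\zeta,\ldots,[e-1]_\zeta$ are units. So the $\Sch_w$ have coefficients in $R$. Since $\langle\partial_v,\Sch_w\rangle=\delta_{vw}$, they form a basis of the equivariant coinvariant ring over $R$. For a prime $p\equiv1\pmod e$, this gives a Schubert basis, over $\Z_p$, of the equivariant cohomology of the $p$-compact flag variety studied in \cite{Ort}.
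\end{rem}

\subsection{Poincar\'e duality}
Put $\int h:=\sum_wh(w)/w(J)$. The sum $\sum_ww(g)/w(J)$ is a semi-invariant with the character of $J$, divided by $J$. So $\int$ takes values in $S$, and it lowers degrees by $N$.

For $w=t^ru_\pi$, let $w^\vee$ have permutation $\pi^\vee(i)=n+1-\pi(i)$ and exponents $r^\vee_{n+1-p}=e-1-r_p$. Then $\ell(w^\vee)=N-\ell(w)$. A bar denotes complex conjugation of coefficients.

\begin{prop}[Poincar\'e duality]\label{prop:Duality}
Let
\[
\sigma^w:=\overline{\Sch}_{w^\vee}(\zeta^ny_1,\zeta^{n-1}y_2,\ldots,\zeta y_n;\,b_n,\ldots,b_1).
\]
Then $\int\sigma_v\sigma^w$ is zero for $v\neq w$, and is a non-zero constant for $v=w$.
\end{prop}

\begin{proof}
Let $x(b_i)=\zeta^{a_i}b_{\pi(i)}$. Since $k_i(\pi^\vee)=n-i-k_i(\pi)$, we have $x^\vee(b_i)=\zeta^{-a_i-(n+1-i)}b_{\pi^\vee(i)}$. Hence $\sigma^w(x)$ is obtained from $\sigma_{w^\vee}(x^\vee)$ by conjugating the coefficients and reversing the variables. So $\sigma^w(w)\neq0$, and $\sigma^w$ is supported on $w$ and on elements of smaller length.

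The integral has degree $\ell(v)-\ell(w)$, so it vanishes if $\ell(v)<\ell(w)$. If $\ell(v)\geq\ell(w)$, the supports of the two factors are disjoint, unless $v=w$, in which case they meet only in $w$.
\end{proof}

\subsection{The Chevalley formula}
It remains to find the covers and the coefficients in (\ref{eqn:Chevalley}).

\begin{prop}[Chevalley coefficients]\label{prop:Chevalley}
Let $w=t^ru_\pi$ and $v=t^{r'}u_{\pi'}$. Then $w\lessdot v$ in exactly the following two cases.
\begin{enumerate}
\item $v=t_pw$ with $r_p<e-1$. In this case
\[
\kappa(w,v)=\frac{1}{\zeta^{r_p}(\zeta-1)\,b_p}.
\]
\item $\pi'=\pi\cdot(i\;j)$ covers $\pi$ in the Bruhat order of $S_n$, where $i<j$, $p=\pi(i)$, $q=\pi(j)$; the vectors $r'$ and $r$ agree outside $\{p,q\}$; and $r'_p+r'_q=r_p+r_q+1-e$. In this case, writing $w(b_i)=\zeta^cb_p$ and $v(b_i)=\zeta^{c'}b_q$,
\[
\kappa(w,v)=\frac{n_{r_p}n_{r_q}}{e\,n_{r'_p}n_{r'_q}}\cdot\frac{\zeta^{\,c(r'_p-r_p)+c'(r'_q-r_q)}}{v(b_i)-w(b_i)}.
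\]
\end{enumerate}
\end{prop}

\begin{proof}
Diagonal reflections clearly give the covers in (1). Suppose that $w=sv$ for a swap $s$, with $\ell(w)<\ell(v)$. Apply (\ref{eqn:Exchange}) to $v$, with $\pi'=as_ha'$. If $\ell_0(aa')<\ell_0(a)+\ell_0(a')$, then (\ref{eqn:Descent}) improves the estimate to $\ell(w)\leq\ell(v)-3$. So for a cover, $\pi=aa'$ is reduced, $r$ and $r'$ agree outside $\{p,q\}$, and $|r|=|r'|+e-1$. Conversely, under the conditions of (2), $vw^{-1}=t^{r'}gt^{-r}$ exchanges the lines $\C b_p$ and $\C b_q$, fixes the other variables, and has $\psi=1$. Thus it is a swap.

In case (1), put $\rho=\nu_w/(n_{r_p}b_p^{r_p})$, which is not divisible by $b_p$. By (\ref{eqn:Line}), there is $F\in S[X]$ such that $F(\zeta^kb_p)$ is the value of $\sigma_w$ at $t_p^{k-r_p}w$. It vanishes for $0\leq k<r_p$, so $F=(X|b_p)^{r_p}F_1$ with $F_1(\zeta^{r_p}b_p)=\rho$. Now $F_1(\zeta^{r_p+1}b_p)$ is congruent to $\rho$ modulo $b_p$. It is also a scalar multiple of $\rho$, because $b_p\kappa(w,v)$ is a scalar. Hence it equals $\rho$, and the formula follows.

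In case (2), put $X=w(b_i)$, $Y=v(b_i)$, and $\alpha=Y-X$. This is the root of the swap. By (\ref{eqn:Line}), $\sigma_w(v)\equiv\nu_w\pmod\alpha$. So the scalar $\alpha\kappa(w,v)$ is the value of $\alpha\nu_w/\nu_v$ on the hyperplane $\alpha=0$. We have
\[
\Delta_{\pi'}=\Delta_a\cdot(Y^e-X^e)\cdot as_h(\Delta_{a'}),\qquad\Delta_\pi=\Delta_a\cdot a(\Delta_{a'}),
\]
and $as_h(\Delta_{a'})=a(\Delta_{a'})$ on this hyperplane. Therefore $\alpha\Delta_\pi/\Delta_{\pi'}$ takes the value $1/(eX^{e-1})$ there. Substituting $b_p=\zeta^{-c}X$ and $b_q=\zeta^{-c'}X$ in the remaining factors of (\ref{eqn:Normalization}) gives the result.
\end{proof}

\section{Cell orderings for other complex reflection groups}\label{sec:Other}

\subsection{Reduction to reflection subgroups}
Let $W'\subset W$ be a subgroup generated by reflections. Given a total order on $W/W'$, put $\inv(c):=\#\{s\mid sc<c\}$ for a coset $c$. We call this order a {\it cell ordering of $W/W'$} if $\sum_cq^{\inv(c)}=P_W/P_{W'}$.

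\begin{lem}\label{lem:Tower}
If $W'$ and $W/W'$ have cell orderings, then so does $W$.
\end{lem}

\begin{proof}
Choose coset representatives $g$. Order the elements $gw'$ first by their cosets, and then by $w'\in W'$. The reflections which preserve $gW'$ are those of $gW'g^{-1}$. Hence $\inv(gw')=\inv(gW')+\inv(w')$.
\end{proof}

\begin{lem}\label{lem:Multipartite}
Let the reflection subgroup $W'$ be the stabilizer of a homogeneous polynomial $z$ of degree $m$. Suppose that $W/W'$ is divided into $k$ classes of $r$ cosets, that no reflection sends a coset to a different coset of the same class, and that
\[
P_W/P_{W'}=[k]_{q^m}\,[r]_{q^{m(k-1)}} .
\]
Then $W/W'$ has a cell ordering. In particular, this holds if a reflection subgroup $W'$ is a maximal subgroup of $W$ and $P_W/P_{W'}=[k]_{q^m}$.
\end{lem}

\begin{proof}
Let $gW'\neq g'W'$. The class $1\otimes z-g(z)\otimes1$ vanishes on $gW'$, and its value at $g'$ is non-zero of degree $m$. By Lemma \ref{lem:Divisibility}, at most $m$ reflections send $g'W'$ to $gW'$.

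The number of reflections which move $g'W'$ is $\deg(P_W/P_{W'})=m(k-1)r$, and there are $(k-1)r$ cosets in the other classes. So any two cosets in different classes are joined by exactly $m$ reflections.

List the cosets in $r$ rounds, taking in each round one coset from each class in turn. The coset from class $j$ in round $i$, both counted from $0$, has $\inv=m(i(k-1)+j)$. This is the required distribution.

For the last assertion, the Hilbert series of $S^{W'}$ is that of $S^W$ times $[k]_{q^m}$. So there is $z\in S^{W'}\setminus S^W$ of degree $m$, and by maximality its stabilizer is $W'$.
\end{proof}

\subsection{Existence of cell orderings}
We use the Shephard--Todd notation, and take the degrees and the inclusions between reflection groups from \cite{LT} and Taylor \cite{Tay}.

\begin{theorem}\label{thm:CellOrdering}
Every irreducible complex reflection group other than $G_{16}$, $G_{32}$, $G_{33}$, $G_{34}$ has a cell ordering, and hence a triangular basis of $H_W$.
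\end{theorem}

\begin{proof}
For a real group, any refinement of the Coxeter length is a cell ordering. In rank one, any order is a cell ordering. By Lemma \ref{lem:Tower} and induction on $|W|$, it suffices in each other case to find a cell ordering of $W/W'$, for a proper subgroup $W'$ covered by the theorem.

\smallskip
\noindent{\it Case 1. $W=G(e,p,n)$ with $n\geq2$.} Put $d=e/p$, and let $W'=G(e,p,n-1)$ be the stabilizer of $b_n$. The cosets are the $en$ linear forms $\varepsilon b_j$ with $\varepsilon^e=1$. Two forms with different $j$ are joined by exactly one reflection. Two distinct forms $\varepsilon b_j$ and $\varepsilon'b_j$ are joined by one reflection if $\varepsilon^d=\varepsilon'^d$, and by none otherwise.

List the forms in $p$ rounds, one for each value of $\varepsilon^d$, each in order of increasing $j$. The form in place $k$ of round $i$, both counted from $0$, has $\inv=id(n-1)+k$. The generating function is $[dn]_q[p]_{q^{d(n-1)}}=P_W/P_{W'}$.

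\smallskip
\noindent{\it Case 2. The groups in the following table.}
\[
\begin{array}{lllc|lllc}
W&\text{degrees}&W'&k&W&\text{degrees}&W'&k\\ \hline
G_5&6,12&G_4&3&G_{15}&12,24&G_{14}&2\\
G_6&4,12&G_4&2&G_{17}&20,60&G_{22}&5\\
G_7&12,12&G_5&2&G_{18}&30,60&G_{20}&5\\
G_8&8,12&G(4,1,2)&3&G_{19}&60,60&G_{21}&5\\
G_9&8,24&G_8&2&G_{20}&12,30&G_5&5\\
G_{10}&12,24&G_8&3&G_{21}&12,60&G_{20}&2\\
G_{11}&24,24&G_{10}&2&G_{24}&4,6,14&G(2,1,3)&7\\
G_{12}&6,8&G(6,6,2)&4&G_{26}&6,12,18&G_{25}&2\\
G_{13}&8,12&G_{12}&2&G_{29}&4,8,12,20&G(4,4,4)&5\\
G_{14}&6,24&G_{12}&3&G_{31}&8,12,20,24&G_{29}&6
\end{array}
\]
The degrees of $G_4$, $G_{22}$, $G_{25}$ are $(4,6)$, $(12,20)$, $(6,9,12)$. In every entry, the degrees of $W$ arise from those of $W'$ by replacing one degree $m$ by $km$. So $P_W/P_{W'}=[k]_{q^m}$, and Lemma \ref{lem:Multipartite} applies if $W'$ is maximal. This is clear when $k$ is prime.

In $G_{12}$ and $G_{31}$, all reflections are conjugate involutions. So a subgroup of index $2$ contains none of them, and a subgroup of index $3$ contains one third of them. But $W'$ contains $6$ of the $12$, respectively $40$ of the $60$. Thus $W'$ is maximal in these two cases as well.

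\smallskip
\noindent{\it Case 3. $G_4$, $G_{22}$, $G_{27}$.} We apply Lemma \ref{lem:Multipartite}, putting two cosets in the same class when the corresponding translates of $z$ are proportional.

For $G_4$, let $z$ be a linear form fixed by a reflection, so that $W'$ is cyclic of order $3$. The center is $\{\pm1\}$, and the quotient $A_4$ has four lines in the orbit of $\C z$. So $k=4$ and $r=2$. A reflection has order $3$, and cannot send $z$ to $-z$. Finally, $P_W/P_{W'}=[4]_q[2]_{q^3}$.

For $G_{22}$ and $G_{27}$, let $W'$ be the real subgroup $G(10,10,2)$, respectively $G_{23}$, and let $z$ be its invariant quadratic form. The center $Z$ has order $4$, respectively $6$. The image of $W'$ in $W/Z\cong A_5$, respectively $A_6$, is maximal of index $6$. The group $W$ does not preserve $\C z$, since its only linear characters are $1$ and $\det$, and neither has a semi-invariant of degree $2$. So the stabilizer of $\C z$ is $W'Z$, and that of $z$ is $W'$. Hence $k=6$, and $r=2$, respectively $3$. The degrees of $G_{27}$ are $(6,12,30)$, and in both cases $P_W/P_{W'}=[6]_{q^2}[r]_{q^{10}}$.

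If a reflection $s$ multiplied $z$ by a scalar other than $1$, then $\alpha_s$ would divide $z$. For $G_{27}$, the form $z$ is irreducible. For $G_{22}$, the zeros of $z$ in $\mathbb{P}^1$ are fixed by an element of order $5$ of $A_5$. They are not also fixed by an involution, because point stabilizers in $A_5$ are cyclic. So there is no such $s$.

\smallskip
\noindent{\it Case 4. $G_{25}$.} By Springer \cite{Spr}, $G_{25}$ is the centralizer in $W(E_6)$ of an element $g$ of order $3$ without fixed vectors. This element makes $\mathbb{R}^6$ a complex vector space. The roots fall into twelve subsystems $\{\pm\beta,\pm g\beta,\pm g^2\beta\}$ of type $A_2$. The rotations by $\pm2\pi/3$ in their planes are the $24$ reflections of $G_{25}$.

Consider the $27$ weights of a minuscule representation. Such a weight projects to each of the twelve planes either as $0$ or as a minuscule weight of $A_2$. In the first case, it is fixed by the rotations and by the real reflections of that subsystem. In the second case, the two rotations move it to the same two weights as the real reflections do.

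Thus the graph on the $27$ weights defined by the reflections of $G_{25}$ equals that defined by the reflections of $W(E_6)$. In particular, $G_{25}$ is transitive, and the stabilizer is the parabolic subgroup of order $648/27=24$, namely $G_4$. Any refinement of the Coxeter length on $W(E_6)/W(D_5)$ has generating function $[9]_q[12]_q/[4]_q$, which is $P_{G_{25}}/P_{G_4}$.

\smallskip
These cases exhaust the list, and Proposition \ref{prop:Criterion} gives the basis.
\end{proof}

\section{Application to factorial Hall--Littlewood functions}\label{sec:HL}

\subsection{Totaro's Grassmannian}
Let $W=G(e,1,n)$ and $\zeta=\exp(2\pi\sqrt{-1}/e)$, and let $S_n\subset W$ be the group of permutations of the variables. A coset $wS_n$ is determined by the set $\{w(b_i)\}=\{\zeta^{m_p}b_p\}$, where $0\leq m_p<e$. We label it by the partition $\lambda(w)=(1^{m_1}2^{m_2}\cdots n^{m_n})$, of size $\sum_pp\,m_p$.

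The diagonal reflections at $p$ change $m_p$ to each of the other values. Among the $e$ swaps of $p<q$, one fixes the coset. The others change $(m_p,m_q)$ to each of the other pairs $(m'_p,m'_q)$ with the same sum modulo $e$. If $m'_q<m_q$, then $m'_p\leq m_p+m_q-m'_q$, so the size decreases.

It follows that a reflection which moves a coset changes its size, and that exactly $\sum_qq\,m_q=|\lambda|$ reflections lower the size of $\lambda$. Since $\sum_\lambda q^{|\lambda|}=\prod_p[e]_{q^p}=P_W/P_{S_n}$, ordering the cosets by size gives a cell ordering of $W/S_n$.

By \cite[Theorem 4.5]{NN}, the factorial Hall--Littlewood polynomial $HQ_\lambda(x;t|b)$ is a polynomial in $t$, $b$, and the coefficients of the series $\prod_j(1-tx_jz)/(1-x_jz)$. Replace $t$ by $\zeta$, $b$ by $-b$, and this series by $\prod_{p=1}^n(1-y_pz)/(1-b_pz)$. We obtain a class $Q_\lambda\in H_W$ of degree $|\lambda|$, which is constant on cosets.

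Its value on the coset $\mu$ is the specialization considered in \cite[Proposition 3.7]{NN}. By that result, the value is zero unless $\mu\supset\lambda$, and for $\mu=\lambda$ it is
\[
\prod_{q=1}^n\prod_{k=0}^{m_q-1}\prod_{p=1}^q(\zeta^kb_q-\zeta^{m_p}b_p)\neq0 .
\]
So the $Q_\lambda$ belong to a triangular basis of $H_W$, for the order given by Lemma \ref{lem:Tower}. This is the Grassmannian picture suggested in \cite{Tot} and \cite{NN}.

\subsection{An obstruction}
For $e=2$, the Coxeter length of type $C$ orients the edges between cosets as the size of partitions does. We show that this cannot persist.

\begin{theorem}\label{thm:Obstruction}
Let $e\geq3$ and $n\geq3$. There is no Schubert basis of $H_W$ such that $\deg\sigma_{sw}<\deg\sigma_w$ whenever $|\lambda(sw)|<|\lambda(w)|$.
\end{theorem}

\begin{proof}
Suppose that there is one, and let $\ell$ be its grading (Theorem \ref{thm:Vanishing}). By (L1) and the count above,
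\[
\ell(w)=|\lambda(w)|+\ell'(w),
\]
where $\ell'(w)$ is the number of reflections which lower $w$ within its coset. The sum of $\ell'$ over a coset is $\frac12\binom n2n!$, independently of the coset.

Let $s$ send the coset $\lambda$ to a coset of size $|\lambda|+1$. For $w$ in the coset $\lambda$ we have $\ell(sw)>\ell(w)$, that is, $\ell'(sw)\geq\ell'(w)$. Comparing sums, we get $\ell'(sw)=\ell'(w)$.

By (L2), $\ell'$ has exactly one zero in the coset $\emptyset$. Hence it has exactly one zero in every coset reached from $\emptyset$ by such steps, and each step sends zero to zero.

Record a coset by $(m_1,m_2,m_3)$, the other multiplicities being $0$. The steps $(0,0,0)\to(1,0,0)\to(0,1,0)\to(1,1,0)$ are of this kind. Since $e\geq3$, so are the steps in the two paths
\[
(1,1,0)\to(0,2,0)\to(0,1,1),\qquad(1,1,0)\to(1,0,1)\to(0,1,1).
\]
Both paths send the zero of $(1,1,0)$ to the zero of $(0,1,1)$. Therefore the two products of reflections are equal in $W$. But their underlying permutations are $(2\,3)(1\,2)$ and $(1\,2)(2\,3)$, a contradiction.
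\end{proof}

\end{document}
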